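\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{Opt}}
\newcommand{\Del}{\mathsf{Delete}}
\newcommand{\Col}{\mathsf{Collapse}}

\begin{document}

\title{Minimum $k$-Partition of a Hypergraph in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hypergraph $k$-partition problem asks for the cheapest way to split the vertices of a weighted hypergraph into $k$ nonempty parts, where the cost of a hyperedge depends on the number of parts it meets. Three objectives are standard: the weight of the cut hyperedges, the connectivity objective, and the sum of the cut values of the parts. The first has a polynomial-time algorithm for every fixed $k$. Whether the other two do has been an open question.

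We give a randomized algorithm that solves all three, for every fixed $k$ and hyperedges of any size, in $n^{O(k^4)}$ time up to a polynomial in the input length. It allows each hyperedge its own nondecreasing concave cost function. We also classify every fixed nondecreasing cost function $g$: the problem is NP-hard if $g(t)=g(t+1)<g(t+2)$ for some $t$, and is solvable in randomized polynomial time otherwise.
\end{abstract}

\section{Introduction}

We study the (exact) \emph{hypergraph $k$-partition} problem: split the $n$ vertices of a weighted hypergraph into $k$ nonempty parts at minimum cost. On a graph, this is the minimum $k$-cut problem. In a hypergraph, a hyperedge may meet many parts. A hyperedge of weight $w$ that meets $t\ge2$ parts is commonly charged in one of three ways:
\begin{enumerate}
\item $w$, which gives \emph{hypergraph $k$-cut};
\item $w(t-1)$, which gives the \emph{connectivity} objective;
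\item $wt$, which gives the \emph{min-sum} objective, the sum of the cut values of the $k$ parts.
\end{enumerate}

For graphs and fixed $k$, polynomial-time algorithms go back to Goldschmidt and Hochbaum~\cite{GH94}, Karger and Stein~\cite{KS96} and Thorup~\cite{Tho08}. Fukunaga~\cite{Fuk13} extended Thorup's method to hyperedges of bounded size. For hyperedges of arbitrary size, the first objective was settled by Chandrasekaran, Xu and Yu~\cite{CXY21} with a randomized algorithm. Fox, Panigrahi and Zhang~\cite{FPZ23} gave a faster one, and Chandrasekaran and Chekuri~\cite{CC22} a deterministic one.

Much less is known about the other two objectives. Both are special cases of submodular $k$-partition, which is polynomial-time solvable for $k=3$~\cite{OFN12} and $k=4$~\cite{HLMSX23}. Chandrasekaran and Chekuri~\cite{CC22,CC23} solved the $k$-cut and min-max objectives for every fixed $k$, and left the min-sum objective open. To our knowledge, no algorithm that is polynomial for every fixed $k$ was known for either the min-sum or the connectivity objective.

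In this paper, we give such an algorithm. It works in a more general setting, where each hyperedge $e$ has a cost function $g_e:\{1,\ldots,k\}\to\Q_{\ge0}$ with $g_e(1)=0$, and pays $g_e(t)$ if it meets $t$ parts. In all three objectives above, $g_e$ is nondecreasing and concave.

\begin{theorem}[Main Result]\label{thm:main}
Suppose that every $g_e$ is nondecreasing and concave. Then a randomized algorithm finds a minimum-cost $k$-partition with high probability in time $n^{O(k^4)}$ times a fixed polynomial in the input length.
\end{theorem}

Concavity can be relaxed, and we determine how far when all hyperedges use multiples of one function.

\begin{theorem}[Dichotomy]\label{thm:lower}
Fix $k\ge2$ and a nondecreasing function $g:\{1,\ldots,k\}\to\Q_{\ge0}$ with $g(1)=0$. Consider the instances in which $g_e=w_e\,g$ for positive weights $w_e$. If $g(t)=g(t+1)<g(t+2)$ for some $t\le k-2$, then the problem is NP-hard. Otherwise, it is solvable in randomized polynomial time.
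\end{theorem}

Some dependence of the exponent on $k$ is expected, since the problem is W[1]-hard already on graphs~\cite{DEFPR03}. We have not optimized the exponent. We do not derandomize the algorithm, and we do not resolve submodular $k$-partition for general functions.

\subsection{Our Techniques}

The following example shows why contracting hyperedges cannot suffice. Take $k\ge3$ disjoint sets $V_1,\ldots,V_k$ and the $k$ unit-weight hyperedges $V_i\cup V_{i+1}$, with indices modulo $k$. Every vertex lies in two hyperedges, so every $k$-partition has connectivity cost at least $2k-k=k$. Equality holds only for $\{V_1,\ldots,V_k\}$. Thus the unique optimum cuts \emph{every} hyperedge.

\paragraph{Singletons or Contraction}
Our starting point is the case split in Li's algorithm for $k$-cut on simple graphs~\cite{Li19}. There, an optimum with a single-vertex part is found by enumeration. Any other optimum has value bounded in terms of the minimum degree, by comparison with cutting off a single vertex, and this bound permits a contraction that preserves it. We apply the same split at every step of a random process. Either a partition that peels off single (super)vertices is optimal, or the comparison with such partitions supplies a way to shrink the instance. The expander decomposition and the tree packing of~\cite{Li19} are not needed.

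\paragraph{Lists}
A cut hyperedge still carries information when it misses some part. To record this, we give every vertex a list of the parts it may belong to. Besides contracting vertices, the algorithm may delete a label from the lists of all vertices in a hyperedge. We measure progress by the numbers $N_{ij}$ of vertices whose lists contain both $i$ and $j$. Neither operation increases any of them.

Partitioning with lists includes multiway cut, which is NP-hard for $k=3$~\cite{DJPSY94}. What helps us is that the hidden solution is optimal among \emph{all} $k$-partitions, including those that violate the lists.

\paragraph{A Forest on the Labels}
Join labels $i$ and $j$ if $N_{ij}>0$, and take a spanning forest of this graph. We peel off one random vertex for each forest edge $ij$, chosen among the vertices whose lists contain $i$ and $j$. A set of $t$ labels spans at most $t-1$ forest edges. So once the lists reflect that a hyperedge meets only $t$ given parts, it costs no more in the peeled partition than in the optimum. No constant factor is lost here, which matters because that hyperedge may be far heavier than all the others. A spanning tree on the parts also appears in~\cite{Li19}, where it is used to avoid counting edges twice.

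\paragraph{Weighted Moves}
Each hyperedge proposes a few random moves. If the optimum pays more for the hyperedge than the peeled partition does, the difference covers the risk of its moves. If the optimum pays less, then one of the moves is correct and makes enough progress to cover the difference. Summing over the hyperedges shows that the expected progress outweighs the risk. This accounting descends from Karger's contraction algorithm~\cite{KS96}. The idea of giving large hyperedges a smaller probability, in return for the greater progress they make, is from~\cite{CXY21,FPZ23}.

\subsection{Related Work}

\paragraph{Graphs.}
Li~\cite{Li19} solved $k$-cut on simple graphs in $n^{(1+o(1))k}$ time. Gupta, Harris, Lee and Li~\cite{GHLL22} obtained roughly $n^k$ time on weighted graphs. See~\cite{LV26,Vau26} for recent improvements.

\paragraph{Hypergraphs and submodular functions.}
Zhao, Nagamochi and Ibaraki~\cite{ZNI05} gave approximation algorithms for submodular and hypergraph $k$-partition by greedy splitting. Chandrasekaran, Chekuri and Zhu~\cite{CCZ26} recently studied random contraction in graphs, hypergraphs and hedgegraphs through polymatroids.

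\paragraph{Surjective constraint problems.}
The requirement that all parts be nonempty makes our problem a surjective valued constraint problem. The hardness half of Theorem~\ref{thm:lower} is a short reduction from the No-Rainbow problem, which Zhuk~\cite{Zhu21} proved NP-complete.

\section{Preliminaries}

Write $[k]=\{1,\ldots,k\}$. The input hypergraph is $(V,E)$, where $n=|V|\ge k\ge2$ and the hyperedges are nonempty and may repeat. A \emph{$k$-partition} $P$ has exactly $k$ nonempty parts. We let $t_e(P)$ be the number of parts that meet $e$, and
\[ \cost(P)=\sum_{e\in E}g_e(t_e(P)).\]
The minimum cost is $\OPT$. We assume that the algorithm can sample from explicitly given rational distributions; simulating this with fair coins causes a negligible error.

\begin{definition}[Regular function]
Let $\kappa\ge1$ be an integer. A function $g:[k]\to\Q_{\ge0}$ with $g(1)=0$ is \emph{$\kappa$-regular} if there are a \emph{scale} $w>0$ and a \emph{threshold} $s\in[k]$ such that
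\[ w\le g(t+1)-g(t)\le\kappa w\quad\text{for }1\le t<s,\qquad g(t+1)=g(t)\quad\text{for }s\le t<k.\]
\end{definition}

\begin{observation}\label{obs:concave}
A nondecreasing concave function $g$ with $g(1)=0$ is a sum of at most $k-1$ functions that are $1$-regular.
\end{observation}
\begin{proof}
Let $\Delta_c=g(c+1)-g(c)$ for $c<k$, and $\Delta_k=0$. Then $g(t)=\sum_{c=1}^{k-1}(\Delta_c-\Delta_{c+1})\min\{t-1,c\}$, and all the coefficients are nonnegative.
\end{proof}

\paragraph{States.}
A \emph{state} $\sigma$ is a partition of $V$ into \emph{supervertices}, together with a list $L(v)\subseteq[k]$ for each supervertex $v$. Within a state, we identify a hyperedge with the set of supervertices that it meets. There are two \emph{operations}:
\begin{enumerate}
\item delete a label from a list;
\item \emph{contract} two or more supervertices, replacing them by their union, whose list is the intersection of their lists.
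\end{enumerate}
The algorithm stops if a list becomes empty, so the definitions below assume nonempty lists. Let $|\sigma|=\sum_v|L(v)|$.

For a pair $f=\{i,j\}$ of labels, let $S_f$ be the set of supervertices whose lists contain both $i$ and $j$, and let $N_f=|S_f|$. The \emph{label graph} $\Gamma$ has vertex set $[k]$ and an edge $f$ whenever $N_f>0$. Let $r(\sigma)$ be its number of edges. Each list is a clique of $\Gamma$, so it lies in one connected component. For a component $K$, let $U_K$ be the set of supervertices whose lists lie in $K$. The \emph{potential} of the state is
\[ \Phi(\sigma)=\prod_{f\in\binom{[k]}2}\max\{1,N_f\}^{C},\qquad\text{where }C=25\kappa^2k^2.\]

\begin{observation}\label{obs:mono}
Every operation decreases $|\sigma|$. No operation increases any $N_f$, and hence none increases $r(\sigma)$ or $\Phi(\sigma)$.
\end{observation}

\paragraph{The hidden solution.}
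For the analysis, fix an optimal $k$-partition, written as a surjective labeling $\chi:V\to[k]$. The algorithm does not know $\chi$.

\begin{definition}[Valid, wide and mixed states]
A state is \emph{valid} if $\chi$ is constant on each supervertex $v$, with value $\chi(v)\in L(v)$. It is \emph{wide} if $N_f>4k$ for every edge $f$ of $\Gamma$. It is \emph{mixed} if it is valid and, for every edge $f$ of $\Gamma$ and each $i\in f$, more than $2k$ supervertices $v\in S_f$ have $\chi(v)=i$.
\end{definition}

A mixed state is wide. In a valid state, $U_K$ is the set of supervertices $v$ with $\chi(v)\in K$, so it is nonempty.

\begin{definition}[Peeled partition]\label{def:peel}
For a wide state $\sigma$, fix a spanning forest $F$ of $\Gamma$ by any deterministic rule. Go through the edges $f\in F$ in a fixed order, and choose $a_f$ uniformly from the supervertices of $S_f$ that have not yet been chosen. The \emph{peeled partition} $\Pi_\sigma$ has a part $a_f$ for each $f\in F$. For each component $K$, it has one more part, formed by the supervertices of $U_K$ that were not chosen.
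\end{definition}

\begin{observation}\label{obs:peel}
If $\sigma$ is valid and wide, then $\Pi_\sigma$ is always a $k$-partition. In particular, $\cost(\Pi_\sigma)\ge\OPT$.
\end{observation}
\begin{proof}
The number of edges of $F$ plus the number of components of $\Gamma$ is $k$. If $K$ is a single label, nothing is chosen from the nonempty set $U_K$. Otherwise $|U_K|>4k$, and fewer than $k$ supervertices are chosen.
\end{proof}

\section{Algorithm Outline}

In this section, we prove the following theorem, assuming one technical result that is deferred to Section~\ref{sec:moves}.

\begin{theorem}\label{thm:regular}
Suppose that every $g_e$ is $\kappa$-regular. Then a randomized algorithm finds a minimum-cost $k$-partition with high probability in time $n^{O(\kappa^2k^4)}$ times a fixed polynomial in the input length.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $\kappa=1$ and splitting each hyperedge into copies according to Observation~\ref{obs:concave}.

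A \emph{move} $\mu$ from a state $\sigma$ is a nonempty sequence of operations, together with a weight $q_\mu>0$. We write $\sigma_\mu$ for the resulting state, and call the move valid if $\sigma_\mu$ is valid. The \emph{payoff} of the move is
\[ \pi(\mu)=\begin{cases}\Phi(\sigma)/\Phi(\sigma_\mu)-1&\text{if $\mu$ is valid,}\\-1&\text{otherwise.}\end{cases}\]

\begin{theorem}[Weighted moves]\label{thm:moves}
There is a procedure \textup{Moves}$(\sigma)$, running in time polynomial in $\kappa$ and the input length, that takes a wide state $\sigma$ and returns a possibly empty collection $\mathcal M$ of moves. If $\sigma$ is mixed, then
\[ \sum_{\mu\in\mathcal M}q_\mu\,\pi(\mu)\ \ge\ \E[\cost(\Pi_\sigma)]-\OPT.\]
\end{theorem}

States that are not mixed are handled by guessing. A \emph{guess} consists of an edge $f$ of $\Gamma$, a label $i\in f$, and a set $Z\subseteq S_f$ with $|Z|\le2k$. To apply it, set $L(v)=\{i\}$ for each $v\in Z$, and delete $i$ from $L(v)$ for each $v\in S_f\setminus Z$. There are at most $D:=k^2(n+1)^{2k}$ guesses.

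\begin{lemma}\label{lem:guess}
Every guess decreases $r(\sigma)$. If $\sigma$ is valid but not mixed, then some guess leads to a valid state.
\end{lemma}
\begin{proof}
After the guess, $N_f=0$. If $\sigma$ is valid but not mixed, there are an edge $f$ and a label $i\in f$ such that $Z=\{v\in S_f:\chi(v)=i\}$ has size at most $2k$. This guess preserves validity.
\end{proof}

Algorithm~\ref{alg:trial} describes one trial. It uses the parameter $\eps=1/(nk)$.

\begin{algorithm}[H]
\caption{\texttt{Trial}$(V,E,k)$}\label{alg:trial}
\begin{algorithmic}[1]
\State $\sigma\gets$ the state in which every vertex is a supervertex with list $[k]$
\While{no list is empty}
  \State Toss a coin that shows heads with probability $\eps$
  \If{$\sigma$ is not wide, or the coin shows heads and $\Gamma$ has an edge}
    \State Apply a uniformly random guess to $\sigma$ \Comment{Lemma~\ref{lem:guess}}
  \Else
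    \State $\mathcal M\gets\textup{Moves}(\sigma)$ \label{line:moves}\Comment{Theorem~\ref{thm:moves}}
    \If{$\mathcal M=\emptyset$}
      \State \Return a sample of $\Pi_\sigma$, or ``fail'' if it has an empty part
    \EndIf
    \State Apply a random move $\mu\in\mathcal M$, chosen with probability proportional to $q_\mu$
  \EndIf
\EndWhile
\State \Return ``fail''
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

Let $p(\sigma)$ be the probability that the loop, started from $\sigma$, returns an optimal $k$-partition. This partition need not be the one given by $\chi$.

\begin{lemma}[Correctness]\label{lem:correct}
Every valid state $\sigma$ satisfies
\[ p(\sigma)\ \ge\ \frac{(1-\eps)^{|\sigma|}\,(\eps/D)^{r(\sigma)}}{\Phi(\sigma)}.\]
\end{lemma}
\begin{proof}
We use induction on $|\sigma|$, and apply Observation~\ref{obs:mono} throughout.

Suppose first that $\sigma$ is not mixed. Then $\Gamma$ has an edge, so the algorithm makes a guess with probability at least $\eps$. By Lemma~\ref{lem:guess}, with probability at least $\eps/D$ the next state is valid and has a smaller value of $r$. The bound follows by induction.

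Now suppose that $\sigma$ is mixed. The algorithm reaches line~\ref{line:moves} with probability at least $1-\eps$. If $\mathcal M=\emptyset$, then Theorem~\ref{thm:moves} gives $\E[\cost(\Pi_\sigma)]\le\OPT$. By Observation~\ref{obs:peel}, every outcome of $\Pi_\sigma$ is then optimal. So $p(\sigma)\ge1-\eps$, which suffices.

If $\mathcal M\ne\emptyset$, let $q=\sum_\mu q_\mu$. Theorem~\ref{thm:moves} and Observation~\ref{obs:peel} give $\sum_\mu q_\mu\pi(\mu)\ge0$, which rearranges to
\[ \sum_{\mu\text{ valid}}\frac{q_\mu}{q}\cdot\frac1{\Phi(\sigma_\mu)}\ \ge\ \frac1{\Phi(\sigma)}.\]
By induction,
\[ p(\sigma)\ \ge\ (1-\eps)\sum_{\mu\text{ valid}}\frac{q_\mu}q\cdot\frac{(1-\eps)^{|\sigma|-1}(\eps/D)^{r(\sigma)}}{\Phi(\sigma_\mu)}\ \ge\ \frac{(1-\eps)^{|\sigma|}(\eps/D)^{r(\sigma)}}{\Phi(\sigma)}.\qedhere\]
\end{proof}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
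The initial state is valid. It has $|\sigma|=nk$, $r(\sigma)=\binom k2$ and $\Phi(\sigma)=n^{C\binom k2}$. Each iteration either returns or decreases $|\sigma|$, so a trial has at most $nk$ iterations, each taking polynomial time. Since $(1-\eps)^{nk}\ge1/4$, Lemma~\ref{lem:correct} shows that a trial succeeds with probability at least
\[ \tfrac14\,(nkD)^{-\binom k2}\,n^{-C\binom k2}=n^{-O(\kappa^2k^4)}.\]
Run $n^{O(\kappa^2k^4)}$ independent trials and output the cheapest partition found.
\end{proof}

\section{Constructing the Moves}\label{sec:moves}

In this section, we prove Theorem~\ref{thm:moves}. Fix a wide state $\sigma$ and its forest $F$. For each hyperedge $e$, we construct a collection $\mathcal M_e$ of moves such that, if $\sigma$ is mixed,
\begin{equation}\label{eq:local}
\sum_{\mu\in\mathcal M_e}q_\mu\,\pi(\mu)\ \ge\ \E\big[g_e(t_e(\Pi_\sigma))\big]-g_e(|\chi(e)|).
\end{equation}
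Summing \eqref{eq:local} over all $e$ proves the theorem. From now on, fix $e$. Both sides of \eqref{eq:local} can be scaled, so we assume that $g_e$ has scale $1$. For a general scale $w$, multiply all the move weights below by $w$.

Let $b\ge1$ be the number of components $K$ of $\Gamma$ that \emph{meet} $e$, meaning that $e\cap U_K\ne\emptyset$. Let $s$ be the threshold of $g_e$, and define
\[ c=\max\{0,s-b\},\qquad G(y)=g_e(b+y)-g_e(b)\quad\text{for }0\le y\le k-b.\]
Then $G(0)=0$, and
\begin{equation}\label{eq:G}
1\le G(y+1)-G(y)\le\kappa\quad\text{for }y<c,\qquad G(y)=G(c)\quad\text{for }y\ge c.
\end{equation}

For $f\in F$, let $\alpha_f=|S_f\cap e|/N_f$ and $\beta_f=1-\alpha_f$.

\begin{definition}[Types of forest edges]
An edge $f\in F$ in component $K$ is \emph{active} if $|e\cap U_K|\ge2$. An active edge is \emph{heavy} if $\alpha_f\ge1/(8\kappa k)$, and \emph{light} otherwise. An edge $f\in F$ is \emph{full} if $|S_f\setminus e|\le2k$.
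\end{definition}

Since $N_f>4k$, every full edge is active and heavy. Let $A$ be the sum of $\alpha_f$ over the light edges, so that
\begin{equation}\label{eq:A} A\le\frac1{8\kappa}.\end{equation}

We begin with the right-hand side of \eqref{eq:local}. Let $X$ be the number of active edges $f$ with $a_f\in e$, and let $X_{\rm light}$ count only the light ones. Let $J=\chi(e)$. In a valid state, $J$ intersects exactly the components that meet $e$. Define
\begin{equation}\label{eq:x} x=|J|-b=\sum_{K\text{ meets }e}\big(|J\cap K|-1\big).\end{equation}

\begin{lemma}\label{lem:rhs}
In a mixed state, the right-hand side of \eqref{eq:local} is at most $\E[G(X)]-G(x)$.
\end{lemma}
\begin{proof}
Consider a component $K$ that meets $e$. If $|e\cap U_K|=1$, then $e$ meets one part of $\Pi_\sigma$ inside $U_K$. Otherwise, it meets at most one part inside $U_K$ in addition to the parts $a_f\in e$ with $f$ in $K$. Hence $t_e(\Pi_\sigma)\le b+X$. Also $b+X\le b+|F|\le k$, so $G(X)$ is defined. The lemma follows because $g_e$ is nondecreasing.
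\end{proof}

\begin{lemma}\label{lem:sample}
Let $f\in F$, and condition on any outcome of the earlier choices in Definition~\ref{def:peel}. Then $\Pr[a_f\in e]\le2\alpha_f$. If $f$ is not full, then also $\Pr[a_f\notin e]\ge\beta_f/2$. In particular, $\E[X_{\rm light}]\le2A$.
\end{lemma}
\begin{proof}
Fewer than $k$ supervertices have been chosen. So at least half of $S_f$ is still available. If $f$ is not full, then at least half of $S_f\setminus e$ is available as well.
\end{proof}

The next two lemmas measure the progress made on light edges. Say that a move \emph{thins} an edge $f$ if it reduces $N_f$ by at least $\alpha_fN_f/2$.

\begin{lemma}\label{lem:contract}
If $f$ is an active edge in component $K$, then contracting $e\cap U_K$ thins $f$.
\end{lemma}
\begin{proof}
The set $e\cap U_K$ contains $e\cap S_f$. If the two sets are equal, then $N_f$ drops by $|e\cap S_f|-1$, which is at least $|e\cap S_f|/2$ because $f$ is active. Otherwise, the new supervertex is not in $S_f$, and $N_f$ drops by $|e\cap S_f|$.
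\end{proof}

\begin{lemma}\label{lem:thin}
A valid move that thins every light edge has payoff at least $8\kappa A$.
\end{lemma}
\begin{proof}
For each light $f$, the new value of $\max\{1,N_f\}$ is at most $(1-\alpha_f/2)N_f$, since $N_f>4k$. No other $N_f$ increases. So the potential drops by a factor of at least
\[ \prod_{f\text{ light}}(1-\alpha_f/2)^{-C}\ \ge\ 1+\frac{CA}2\ \ge\ 1+8\kappa A.\qedhere\]
\end{proof}

\subsection{Restricted Case: No Heavy Edges}

As a warm-up, suppose that $c\ge1$ and there is no heavy edge. This is the situation for an ordinary graph edge when all positive $N_f$ are large. We use a single move, of weight $1/4$, which contracts $e\cap U_K$ for each component $K$ that meets $e$. If there is nothing to contract, then $X=x=0$ and no move is needed.

By \eqref{eq:G}, \eqref{eq:A} and Lemma~\ref{lem:sample}, we have $\E[G(X)]\le2\kappa A\le1/4$. If $x\ge1$, then $\E[G(X)]-G(x)\le-3/4$, while the move contributes at least $-1/4$ to \eqref{eq:local}. If $x=0$, then the move is valid, and by Lemmas~\ref{lem:contract} and~\ref{lem:thin} it contributes at least $2\kappa A$. In both cases, \eqref{eq:local} follows from Lemma~\ref{lem:rhs}.

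\subsection{General Case}

With heavy edges, the optimum may well cut $e$, so contraction alone is not enough. For a heavy edge $f$, we distinguish two possibilities. If $e$ misses a part $i\in f$, then deleting $i$ from the lists in $e$ shrinks $S_f$ by a constant factor. If $e$ meets both parts, then the optimum already pays for the vertex $a_f$ that we peel off.

\subsubsection{General Case: The Moves}

Order the heavy edges with the full ones first, followed by the others in nondecreasing order of $\beta_f$. Continue the order with the light edges. Let $h$ be the minimum of $c$ and the number of heavy edges. Let $B$ consist of the first $h$ edges in the order, and let $V(B)\subseteq[k]$ be the set of their endpoints. The collection $\mathcal M_e$ has two kinds of moves.

\begin{enumerate}
\item For each $f\in B$ that is not full and each $i\in f$, there is a move $\Del(f,i)$ of weight $\kappa k\,\beta_f^{\,C}$. It deletes $i$ from the list of every supervertex in $e$.
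\item If $h<c$, there is a move $\Col$ of weight $1/4$. It treats each component $K$ that meets $e$ as follows. If $K$ contains an edge of $B$, then the lists of the supervertices in $e\cap U_K$ are intersected with $V(B)$. Otherwise, $e\cap U_K$ is contracted, unless it is a single supervertex.
\end{enumerate}

Every $\Del$ move changes the state, since $\alpha_f>0$, and has positive weight, since $\beta_f>0$. If $\Col$ does not change the state, we omit it. In a valid state its payoff would then be $0$, so the analysis may treat it as present. The moves do not depend on $\chi$. They can be computed in polynomial time, and their weights have $O(C\log n)$ bits.

Let $W$ be the total weight of the $\Del$ moves.

\begin{lemma}\label{lem:weight}
We have
\[ W\ \le\ \frac1{4k}\sum_{\substack{f\in B\\ f\text{ not full}}}\Big(\frac{\beta_f}2\Big)^k\ \le\ \frac14.\]
\end{lemma}
\begin{proof}
A heavy edge has $\beta_f\le1-1/(8\kappa k)$, and $C-k\ge24\kappa^2k^2$. Hence $\beta_f^{\,C-k}\le\exp(-3\kappa k)$. Since $\kappa k\ge2$, we have $\exp(\kappa k)\ge3\kappa k$, and also $\exp(\kappa k)\ge2^k$. Therefore $\exp(3\kappa k)\ge8\kappa k^2\,2^k$. The two moves of $f$ thus have total weight $2\kappa k\,\beta_f^{\,C}\le(\beta_f/2)^k/(4k)$. Finally, $|B|<k$.
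\end{proof}

\subsubsection{General Case: The Payoff}

Assume now that $\sigma$ is mixed, and let $\Lambda=\sum_{\mu\in\mathcal M_e}q_\mu\pi(\mu)$. By Lemma~\ref{lem:rhs}, it remains to prove
\begin{equation}\label{eq:goal}\Lambda\ \ge\ \E[G(X)]-G(x).\end{equation}
Every payoff is at least $-1$, and the total weight of $\mathcal M_e$ is at most $W+1/4\le1/2$. We first treat the case in which the optimum misses a label of $V(B)$.

\begin{lemma}\label{lem:case1}
If $V(B)\not\subseteq J$, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
Take $f\in B$ and $i\in f\setminus J$. Since $\sigma$ is mixed, more than $2k$ supervertices of $S_f$ have label $i$, and none of them is in $e$. So $f$ is not full, and the move $\Del(f,i)$ exists. It is valid because $i\notin J$. It reduces $N_f$ to $|S_f\setminus e|=\beta_fN_f\ge1$, so its payoff is at least $\beta_f^{-C}-1$. Therefore
\[ \Lambda\ \ge\ \kappa k\,\beta_f^{\,C}\cdot\beta_f^{-C}-\tfrac12\ \ge\ \kappa(k-1).\]
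On the other hand, $G(X)\le\kappa(k-1)$ and $G(x)\ge0$.
\end{proof}

For the rest of the section, suppose that $V(B)\subseteq J$. For a component $K$ that meets $e$, let $B_K$ be the set of edges of $B$ in $K$. Every edge of $B$ lies in such a component. As $B_K$ is a forest on vertices of the nonempty set $J\cap K$,
\begin{equation}\label{eq:forest}|J\cap K|-1\ \ge\ |B_K|,\end{equation}
with equality only if $B_K$ is a spanning tree of $J\cap K$. By \eqref{eq:x}, we get $x\ge h$. Three cases remain.

\begin{lemma}\label{lem:case2}
If $h=c$, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
Here $G(x)=G(c)\ge G(X)$, and there is no $\Col$ move. If every edge of $B$ is full, which includes the case $B=\emptyset$, then there are no moves and $\Lambda=0$ suffices.

Otherwise, the last edge $f^*$ of $B$ is not full. Let $\beta=\beta_{f^*}$. Every edge $f\in B$ that is not full has $\beta_f\le\beta$, so Lemma~\ref{lem:weight} gives $\Lambda\ge-W\ge-(\beta/2)^k$.

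Now consider $f^*$ and the active edges after it in the order. There are fewer than $k$ of them, none is full, and each has $\beta_f\ge\beta$. By Lemma~\ref{lem:sample}, with probability at least $(\beta/2)^k$ all of them have $a_f\notin e$. In that event $X\le c-1$, so $G(X)\le G(c)-1$ by \eqref{eq:G}. Hence $\E[G(X)]-G(x)\le-(\beta/2)^k$.
\end{proof}

Suppose from now on that $h<c$, so that $B$ is the set of all heavy edges. Let $Y$ be the number of edges $f\in B$ with $a_f\notin e$. Then $X=h-Y+X_{\rm light}$, and \eqref{eq:G} gives
\[ G(X)\ \le\ G(h-Y)+\kappa X_{\rm light}\ \le\ G(h)-Y+\kappa X_{\rm light}.\]
By Lemmas~\ref{lem:sample} and~\ref{lem:weight},
\[ \E[Y]\ \ge\sum_{\substack{f\in B\\ f\text{ not full}}}\frac{\beta_f}2\ \ge\ W.\]
Combining these bounds with $\E[X_{\rm light}]\le2A$, we obtain
\begin{equation}\label{eq:upper}\E[G(X)]\ \le\ G(h)-W+2\kappa A.\end{equation}

\begin{lemma}\label{lem:case3}
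If $h<c$ and $x>h$, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
By \eqref{eq:G}, $G(x)\ge G(h)+1$. So \eqref{eq:upper} and \eqref{eq:A} give $\E[G(X)]-G(x)\le-3/4$, while $\Lambda\ge-1/2$.
\end{proof}

\begin{lemma}\label{lem:case4}
If $h<c$ and $x=h$, then \eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
Equality holds in \eqref{eq:forest} for every component $K$ that meets $e$. We show that $\Col$ is valid and thins every light edge, one component at a time.

If $B_K=\emptyset$, then $|J\cap K|=1$. So $\chi$ is constant on $e\cap U_K$, and contracting this set preserves validity. By Lemma~\ref{lem:contract}, the contraction thins every light edge in $K$.

If $B_K\ne\emptyset$, then $B_K$ is a spanning tree of $J\cap K$, so $J\cap K=V(B)\cap K$. Intersecting the lists in $e\cap U_K$ with $V(B)$ therefore preserves validity. A light edge $f$ in $K$ has an endpoint outside $V(B)$, since otherwise $B_K\cup\{f\}$ would contain a cycle of the forest $F$. So every supervertex of $e\cap S_f$ leaves $S_f$, and $f$ is thinned.

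By Lemma~\ref{lem:thin}, $\Col$ contributes at least $2\kappa A$ to $\Lambda$. The $\Del$ moves contribute at least $-W$. Hence $\Lambda\ge2\kappa A-W$, which is at least $\E[G(X)]-G(x)$ by \eqref{eq:upper}.
\end{proof}

Lemmas~\ref{lem:case1}--\ref{lem:case4} cover all cases. This proves \eqref{eq:local}, and with it Theorem~\ref{thm:moves}.

\section{Proof of Theorem~\ref{thm:lower}}

Suppose that there is no $t$ with $g(t)=g(t+1)<g(t+2)$. Then $g$ is strictly increasing up to some $s\in[k]$ and constant from there on. So every positive multiple of $g$ is $\kappa$-regular for a constant $\kappa$ that depends only on $g$, and Theorem~\ref{thm:regular} applies.

Now suppose that $g(t)=g(t+1)<g(t+2)$ for some $t\le k-2$. We reduce from the following problem, which is NP-complete~\cite{Zhu21}. Given a set $R$ and a family $\mathcal T$ of three-element subsets of $R$, decide whether $R$ can be partitioned into three nonempty classes so that no triple of $\mathcal T$ meets all three.

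Let $V=R\cup Q$, where $Q$ is a set of $k-3\ge t-1$ new vertices. Fix $Q_0\subseteq Q$ with $|Q_0|=t-1$. For each $T\in\mathcal T$, add the hyperedge $T\cup Q_0$ with weight $1$.

If $t=1$, the construction is complete, and we claim that the answer is yes exactly when $\OPT=0$. A solution for $R$, together with the singletons of $Q$, is a $k$-partition of cost $0$. Conversely, take a $k$-partition of cost $0$. No triple meets three of its parts. At most $k-3$ parts lie inside $Q$, so at least three meet $R$. Merging their traces on $R$ into exactly three classes gives a solution.

If $t\ge2$, then for each $Q'\subseteq Q$ of size $t-2$ we also add a \emph{forcing} hyperedge $R\cup Q'$. Its weight is an integer $\Omega>|\mathcal T|\,g(t+1)/(g(t+2)-g(t+1))$. Let $\ell=\binom{k-3}{t-2}$ be the number of forcing hyperedges. We claim that the answer is yes exactly when
\[ \OPT\ \le\ (\ell\,\Omega+|\mathcal T|)\,g(t+1).\]

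In any $k$-partition, the parts that miss $R\cup Q'$ lie inside $Q\setminus Q'$, which has $k-t-1$ vertices. So $R\cup Q'$ meets at least $t+1$ parts, with equality exactly when every vertex of $Q\setminus Q'$ is a part by itself. By the choice of $\Omega$, a partition within the stated budget has equality for every $Q'$. Each vertex of $Q$ lies outside some $Q'$, since $|Q|>t-2$. Thus all vertices of $Q$ are singleton parts, and $R$ is split into exactly three parts.

In any partition of this form, the forcing hyperedges cost $\ell\,\Omega\,g(t+1)$ in total. A hyperedge $T\cup Q_0$ costs $g(t)=g(t+1)$ if $T$ meets one or two parts, and $g(t+2)>g(t+1)$ if it meets three. So the budget is met exactly when no triple meets all three parts of $R$. \qed

\end{document}
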